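# Correlating the $W$-mass shift with the $b\to s\ell^+\ell^-$ transitions: a bound for any number of top partners and a model that evades it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singlet vector-like top and muon partners with a $U(1)'$ gauge symmetry have been proposed as a common origin of the anomalies in $m_W$, $(g-2)_\mu$ and $b\to s\ell^+\ell^-$. We calculate the one-loop amplitudes for any number of top partners and $Z'$ bosons. When the partners mix only with the top quark, we prove a lower bound on $\mathcal C_9-\mathcal C_{10}$ in terms of the oblique parameter $T$. Without a $Z'$ coupling to left-handed electrons it reads $\mathcal C_{9e}-\mathcal C_{10e}\geq 2.25\,T$, while the data prefer about $-0.9$. A heavier $W$ therefore works against the flavour anomaly, and the original proposal fails. We then construct an anomaly-free model that evades the bound. One $2.4$ TeV partner generates both a $Z$ penguin and a $Z'$ penguin that ends on right-handed muons. With Yukawa couplings below 2, it gives $(\mathcal C_{9\mu},\mathcal C_{10\mu})=(-0.87,0.22)$, $R_K=1.00$, a $1\%$ change in $\Delta M_s$, $\Delta m_W=14$ MeV and $\Delta a_\mu\approx2\times10^{-10}$. The model links $\Delta m_W$ to the first-row CKM deficit and predicts different angular distributions for electrons and muons.

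## 1 Introduction

Li, Xie, Yang and Yuan [1], building on refs. [2–4], proposed that vector-like fermion partners and a $Z'$ boson could explain three deviations from the Standard Model (SM) together. The experimental situation has since changed.

The muon $g-2$ now agrees with the lattice-based prediction [5]:
$$\Delta a_\mu=(38\pm63)\times10^{-11}.\tag{1.1}$$

The CDF value of $m_W$ [6], which lies $77\pm10$ MeV above the SM, was not confirmed by CMS [7]. The preliminary average without CDF, $80.361\pm0.008$ GeV, and the prediction $80.356\pm0.004$ GeV, both as quoted in ref. [8], give
$$\Delta m_W=5\pm9\ {\rm MeV}.\tag{1.2}$$

The $b\to s\mu^+\mu^-$ discrepancies persist. LHCb finds $\mathcal C_{9\mu}=-0.93^{+0.18}_{-0.16}$ [9], where $\mathcal C_i$ always denotes the new physics (NP) part. A recent lepton-universal global fit gives [10]
$$(\mathcal C_9,\mathcal C_{10})=(-0.87,\,0.24).\tag{1.3}$$
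At the same time, $R_K=0.949\pm0.047$ and $R_{K^*}=1.027\pm0.077$ in the central bin [11].

This pattern is difficult to obtain. Lepton-universal $Z'$ models are squeezed between LEP-2 and $B_s$ mixing [12,13], and top-philic ones also face $Z$-pole constraints [14]. A singlet top partner that mixes with the second generation gives a $Z$ penguin of useful sign, with an accidental cancellation in $B_s$ mixing [15]. However, Crivellin and Kirk find that such vector-like quark models supply less than a quarter of the required $\mathcal C_9$ [10].

In this paper, we first prove an inequality between $T$ and $\mathcal C_9-\mathcal C_{10}$ for the whole class of top-aligned models, which contains those of refs. [1–3]. It replaces parameter scans by a statement valid for any number of partners and any charges. We then give a model with singlet partners that reaches eq. (1.3) for muons and agrees with $R_{K^{(*)}}$, $\Delta M_s$ and eqs. (1.1) and (1.2). Its $Z'$ has no tree-level coupling to electrons or down-type quarks. To our knowledge, both results are new.

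The model combines several known ingredients: $Z'$ couplings induced by mixing [16], the $Z$ penguin of ref. [15], the insensitivity of $R_K$ to right-handed lepton currents [17], and the superposition of universal and muon-specific effects [18].

Section 2 defines the models, section 3 contains the amplitudes and the bound, and section 4 compares them with data. Section 5 concludes. The derivations are given in the appendices.

## 2 Model

### 2.1 Quark sector

We add $N$ vector-like quarks $(\mathbf 3,\mathbf 1,2/3)$ and a gauge group broken by SM-singlet scalars. The quark doublets, the down-type singlets and the Higgs doublet are neutral under this group. As in refs. [1,3], kinetic mixing is neglected. In the mass basis,
$$\mathcal L\supset\frac g{\sqrt2}\left(W^+_\mu\,\bar u\gamma^\mu VP_Ld+{\rm h.c.}\right)+\sum_\alpha Z'^\alpha_\mu\,\bar u\gamma^\mu\left(G_L^\alpha P_L+G_R^\alpha P_R\right)u ,\tag{2.1}$$
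where $V$ is a $(3+N)\times3$ matrix and $G^\alpha_{L,R}$ are Hermitian. The $Z'$ masses $m_\alpha$ are far above $m_b$.

Let $m$ be the diagonal up-type mass matrix. The columns of $V$ span the doublet fields, and those of $mV$ span the right-handed fields that couple to the Higgs. Both sets are neutral, so
$$V^\dagger V=1,\qquad G_L^\alpha V=0,\qquad G_R^\alpha\,mV=0 .\tag{2.2}$$
The left-handed $Z$ couplings involve the projector $X=VV^\dagger$.

The Goldstone boson eaten by $Z'^\alpha$ has the Yukawa matrix $(G^\alpha_Lm-mG_R^\alpha)/m_\alpha$. We measure its size by
$$\lambda_\Phi^2=2\sum_\alpha\frac{\|G_L^\alpha m-mG_R^\alpha\|^2}{m_\alpha^2},\qquad\|D\|^2={\rm Tr}\,D^\dagger D .\tag{2.3}$$
For a $U(1)'$ broken by scalars with Yukawa matrices $Y_\Phi$, the Cauchy–Schwarz inequality gives $\lambda_\Phi^2\le\sum\|Y_\Phi\|^2$. In particular, $\lambda_\Phi<2$ in the parameter range of ref. [1].

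### 2.2 Lepton sector

The leptons have arbitrary flavour-diagonal couplings $Z'^\alpha_\mu\,\bar\ell\gamma^\mu(g^\alpha_{L\ell}P_L+g^\alpha_{R\ell}P_R)\ell$. Singlet lepton partners may be present. As in ref. [1], their left-handed mixing obeys $\sin\delta_L<0.01$, so its effect on the $W$ and $Z$ couplings is negligible.

### 2.3 Choice of the model parameters

**Aligned models.** Here the partners are heavier than the top quark and mix with it alone. For the top and its partners, $V_{id}=\xi_iV^{\rm CKM}_{td}$, where $\xi$ is a unit vector. We write $w_i=|\xi_i|^2$.

**An explicit non-aligned model.** All SM fields are neutral under a single $U(1)'$. The new fields are listed in table 1. Since the fermions are vector-like, the gauge anomalies cancel.

| | $U'$ | $U,\ \hat U$ | $E$ | $\Phi_t$ | $\Phi_\ell$ |
|---|---|---|---|---|---|
| SM representation | $(\mathbf3,\mathbf1,\frac23)$ | $(\mathbf3,\mathbf1,\frac23)$ | $(\mathbf1,\mathbf1,-1)$ | singlet | singlet |
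| $U(1)'$ charge | $1$ | $0$ | $-3$ | $1$ | $-3$ |

*Table 1: New fields of the explicit model.*

With $u_R^a=(u_{iR},U_R,\hat U_R)$, the new mass and Yukawa terms are
$$\begin{aligned}-\mathcal L={}&Y_{ia}\bar Q_i\tilde Hu^a_R+\lambda_a\Phi_t\bar U'_Lu_R^a+M_a\bar{\hat U}_Lu_R^a+\lambda'\Phi_t^*\bar U_LU'_R\\&+\lambda_\ell\Phi_\ell\bar E_Le_{2R}+\mu_E\bar E_LE_R+{\rm h.c.}\end{aligned}\tag{2.4}$$
A parity under which $U_L$ and $U_R'$ are odd isolates these two fields. They form a spectator quark, which decays through small soft breaking of the parity. The $Z'$ mass is $g'v'$, with $v'^2=v_t^2+9v_\ell^2$. The potential term $\Phi_t^3\Phi_\ell$ makes the physical pseudoscalar massive.

The remaining $5\times5$ up-type mass matrix is arbitrary, so we may specify the masses and $V$ directly. We take two partners $T_1,T_2$ of common mass $m_T$, whose rows of $V$ in the $(d,s,b)$ basis are real:
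$$V_{T_1}=(0,\theta_s,\theta_b),\qquad V_{T_2}=(\theta_d,0,0).\tag{2.5}$$
We choose $U'_L$ along the unit vector $n\propto(1-X)e_{T_1}$. Then
$$G_L=g'nn^\dagger,\qquad G_R=0,\qquad m_T\simeq\lambda_Tv_t/\sqrt2,\qquad \lambda_T^2=\textstyle\sum_a|\lambda_a|^2 .\tag{2.6}$$

The muon mixes with its partner $M$ as in ref. [1], with $\tan\delta_L=(m_\mu/m_M)\tan\delta_R$. Here the partner carries the charge, so
$$g_{R\mu}=-3g'\sin^2\delta_R,\qquad g_{L\mu}=-3g'\sin^2\delta_L\simeq0 .\tag{2.7}$$

## 3 Theoretical framework

We work at one loop and neglect all quark masses below $m_t$. Let $x_i=m_i^2/m_W^2$, $\mu_i=\sqrt{x_i}$ and
$$R_i=\frac1{\tau+x_i},\qquad A_i=x_iR_i,\qquad k(x_i,x_j)=\int d\tau\,A_iA_j=\frac{x_ix_j\ln(x_i/x_j)}{x_i-x_j}.\tag{3.1}$$
All $\tau$ integrals run from $0$ to $\infty$, and $k(x,x)=x$.

### 3.1 $W$-mass shift and oblique parameters

The singlet-quark contribution to $T$ is known [19]. Using $X^2=X$, it becomes
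$$T=\frac{3(K-x_t)}{16\pi s_W^2},\qquad K=\sum_{ij}|X_{ij}|^2k(x_i,x_j).\tag{3.2}$$
The $S$ and $U$ contributions lack the enhancement by $x_t$ and are small for TeV-scale partners. In the numerical estimates we therefore use [20]
$$\Delta m_W\simeq\frac{\alpha c_W^2m_W}{2(c_W^2-s_W^2)}\,T=0.449\,T\ {\rm GeV}.\tag{3.3}$$

### 3.2 $b\to s\ell^+\ell^-$ transitions

The effective Hamiltonian is
$$\mathcal H_{\rm eff}\supset-\frac{4G_F}{\sqrt2}\lambda_{sb}\frac{\alpha}{4\pi}(\bar s\gamma^\mu P_Lb)\,\bar\ell\gamma_\mu(\mathcal C_{9\ell}+\mathcal C_{10\ell}\gamma_5)\ell .$$
The factor $\lambda_{sb}=-V_{us}^*V_{ub}-V_{cs}^*V_{cb}$ is measured in tree-level decays. Appendix A gives
$$\begin{aligned}\mathcal C_{9\ell}&=\frac{\Delta Y}{s_W^2}-4\Delta Z-\frac{m_W^2}{e^2}\sum_\alpha\frac{g^\alpha_{R\ell}+g^\alpha_{L\ell}}{2m_\alpha^2}P^\alpha,\\\mathcal C_{10\ell}&=-\frac{\Delta Y}{s_W^2}-\frac{m_W^2}{e^2}\sum_\alpha\frac{g^\alpha_{R\ell}-g^\alpha_{L\ell}}{2m_\alpha^2}P^\alpha .\end{aligned}\tag{3.4}$$
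The $Z'$ penguin is
$$P=\frac1{\lambda_{sb}}\int d\tau\sum_{ij}V_{is}^*\left[A_iG_{L,ij}A_j+\omega\,\mu_iR_iG_{R,ij}R_j\mu_j\right]V_{jb},\qquad\omega=\frac{\tau(\tau+4)}{2(\tau+1)}.\tag{3.5}$$
The lepton-universal terms are
$$\begin{aligned}\Delta Y&=\tfrac18(K_{sb}-x_t)+\sum_a\eta_a\,[y(x_a)-y(x_t)],\\\Delta Z&=\tfrac18(K_{sb}-x_t)+\sum_a\eta_a\,[z(x_a)-z(x_t)],\end{aligned}\tag{3.6}$$
where $a$ runs over the partners, $y$ and $z$ are given in appendix C, and
$$\eta_a=\frac{V_{as}^*V_{ab}}{\lambda_{sb}},\qquad K_{sb}=\frac1{\lambda_{sb}}\sum_{ij}V_{is}^*X_{ij}V_{jb}\,k(x_i,x_j).$$
The singlet $Z$ penguin has been calculated before; see, e.g., ref. [21]. For one aligned partner, eqs. (3.4)–(3.6) reproduce eqs. (21)–(23) of ref. [2]. Some of the loop functions printed in ref. [1] differ from those of ref. [2].

### 3.3 A bound for aligned models

**Theorem.** Consider an aligned model with $x_t\ge3$, $s_W^2<1/4$ and partner masses at most $m_{\max}$. Let $T$ be given by eq. (3.2), and define $L=\ln(m_{\max}^2/m_t^2)$ and $\Lambda_L^{-2}=\sum_\alpha(g^\alpha_{L\ell}/m_\alpha)^2$. Then $T\ge0$ and, at one loop,
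$$\boxed{\;\mathcal C_{9\ell}-\mathcal C_{10\ell}\;\ge\;\frac{4\pi}3(1-2s_W^2)\,T-\frac{\lambda_\Phi m_W}{e^2\Lambda_L}\sqrt{\frac{\pi s_W^2}3(L+10)\,T}\;}\tag{3.7}$$
Moreover, $\mathcal C_{9\ell}$ is bounded below by the last term alone, with $g_{L\ell}$ replaced by the vector coupling $(g_{L\ell}+g_{R\ell})/2$.

*Proof.* Alignment gives $\eta_a=w_a\geq0$ and
$$K_{sb}=K=\sum_{ij}w_iw_jk(x_i,x_j)\ge x_t .$$
By appendix C, both $y$ and $y-z$ are increasing. Hence $\Delta Y\ge(K-x_t)/8\ge0$ and $\Delta Z\le\Delta Y$. The universal part of $\mathcal C_9-\mathcal C_{10}$ therefore satisfies
$$\frac{2\Delta Y}{s_W^2}-4\Delta Z\ge\Big(\frac2{s_W^2}-4\Big)\frac{K-x_t}8=\frac{4\pi}3(1-2s_W^2)\,T .$$
In the same way, the universal part of $\mathcal C_9$ is at least $(s_W^{-2}-4)\Delta Y\ge0$.

The $Z'$ part of $\mathcal C_9-\mathcal C_{10}$ is $-(m_W^2/e^2)\sum_\alpha g^\alpha_{L\ell}P^\alpha/m_\alpha^2$. In appendix B we prove
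$$|P^\alpha|^2\le\frac{\|G^\alpha_Lm-mG^\alpha_R\|^2}{m_W^2}\;\frac{L+10}8\,(K-x_t).\tag{3.8}$$
The Cauchy–Schwarz inequality in $\alpha$, together with eqs. (2.3) and (3.2), gives eq. (3.7). The same step with the vector coupling bounds $\mathcal C_9$. ∎

The first coefficient in eq. (3.7) is optimal. It is approached by one partner with $x_T\to\infty$ at fixed $w_T^2x_T$. The leading term $L/8$ in eq. (3.8) is also optimal, as shown in appendix B. A related correlation between $T$ and the $Zb\bar b$ vertex is known for a single partner [22].

### 3.4 Amplitudes in the explicit model

Equation (2.5) evades the theorem because $\eta=\theta_s\theta_b/\lambda_{sb}$ can be negative. Define $\theta^2=\theta_s^2+\theta_b^2$ and $\theta_t^2=|V_{ts}\theta_s+V_{tb}\theta_b|^2/(1-\theta^2)$. Up to terms of order $|V_{td}|^2$,
$$\begin{aligned}K_{sb}&=\int d\tau\,[(1-\eta)A_t+\eta A_T]\,[(1-\theta_t^2)A_t+\theta^2A_T],\\K&=(1-\theta_t^2)^2x_t+2\theta_t^2(1-\theta^2)\,k(x_t,x_T)+(\theta^4+\theta_d^4)\,x_T .\end{aligned}\tag{3.9}$$
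To the same accuracy, $nn^\dagger$ can be replaced by $1-X$ in eq. (3.5). The $Z'$ contribution is then
$$\mathcal C^{Z'}_{9\mu}=\mathcal C^{Z'}_{10\mu}=\frac{3m_W^2\sin^2\delta_R}{2e^2v'^2}\left[\eta(x_T-x_t)-(K_{sb}-x_t)\right].\tag{3.10}$$

For $\eta<0$, the $Z$ penguin lowers $\mathcal C_9-\mathcal C_{10}$ equally for electrons and muons, but it also gives a large positive $\mathcal C_{10}$. Equation (3.10) removes most of this $\mathcal C_{10}$ for muons and leaves $\mathcal C_9-\mathcal C_{10}$ unchanged. The result is a nearly pure $\mathcal C_{9\mu}$ with $R_K\simeq1$. The $Z'$ term is large because it is proportional to $x_T$.

The box diagrams for $B_s$ mixing give
$$\frac{\Delta M_s}{\Delta M_s^{\rm SM}}=\frac{(1-\eta)^2S_0(x_t,x_t)+2\eta(1-\eta)S_0(x_t,x_T)+\eta^2S_0(x_T,x_T)}{S_0(x_t,x_t)} .\tag{3.11}$$

### 3.5 Muon $g-2$

We use the standard one-loop functions [23] and take $\sin\delta_R\to1$. The muon loop contributes $-g_{R\mu}^2m_\mu^2/(12\pi^2m_{Z'}^2)$. In the $M$ loop, the product of the two chiral couplings and $m_M$ equals $9g'^2m_\mu$. The sum is
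$$\Delta a_\mu^{Z'}=\frac{3m_\mu^2}{4\pi^2v'^2}\left[3f\Big(\frac{m_M^2}{m_{Z'}^2}\Big)-1\right],\qquad f(r)=\frac{4-3r-r^3+6r\ln r}{4(1-r)^3}.\tag{3.12}$$
The CP-even and CP-odd scalars enter with opposite signs. Their total is at most $m_\mu^2F(m_M^2/m_S^2)/(16\pi^2v_\ell^2)$ in magnitude, where $m_S$ is the lightest singlet-scalar mass and $F(r)=r(r^2-4r+3+2\ln r)/(r-1)^3$.

## 4 Numerical analysis

All numbers below are direct evaluations of closed formulae; no scan or global fit is performed. The inputs are $m_W=80.36$ GeV, $x_t=4.1$, $s_W^2=0.2312$, $\alpha=1/128$, $\lambda_{sb}=-0.041$ and $\mathcal C_{10}^{\rm SM}=-4.15$.

### 4.1 Aligned models

In the central bin, the linearised ratios are [17]
$$R_K\simeq1+0.230\,\delta_9-0.233\,\delta_{10},\qquad R_{K^*}\simeq1+0.20\,\delta_9-0.27\,\delta_{10},\tag{4.1}$$
with $\delta_i=\mathcal C_{i\mu}-\mathcal C_{ie}$. The measured $R_K$ thus gives $\delta_9-\delta_{10}=-0.22\pm0.20$.

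The measured $\mathcal B(B_s\to\mu^+\mu^-)=(3.34\pm0.27)\times10^{-9}$ [24] and the SM value $(3.64\pm0.12)\times10^{-9}$ [25] give $\mathcal C_{10\mu}=0.17\pm0.17$. If the LHCb shift of $\mathcal C_{9\mu}$ is of short-distance origin, and correlations are neglected, we obtain the indicative requirement
$$\mathcal C_{9e}-\mathcal C_{10e}=-0.88\pm0.32 .\tag{4.2}$$

For $m_{\max}=10$ TeV, the theorem reads
$$\mathcal C_{9e}-\mathcal C_{10e}\ge2.25\,T-1.72\,\lambda_\Phi\sqrt T\;\frac{\rm TeV}{\Lambda_L}.\tag{4.3}$$
We discuss three cases.

- **No electron coupling.** This is the case of ref. [1]. The left-hand side is non-negative, which is $2.7\sigma$ from eq. (4.2). The CDF mass requires $T=0.17\pm0.02$, so the bound rises to about $+0.39$ and the tension to $3.9\sigma$. No choice of $Z'$ couplings to muons helps.

- **Arbitrary electron couplings.** Minimising over $T$ gives $\mathcal C_{9e}-\mathcal C_{10e}\ge-0.33\,\lambda_\Phi^2({\rm TeV}/\Lambda_L)^2$. This holds even if other particles cancel the shift in $m_W$. For $\lambda_\Phi\le2$ and $\Lambda_L\ge2$ TeV, representative of the LEP-2 limits on heavy $Z'$ bosons [26], less than $40\%$ of the central value in eq. (4.2) is reached.

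- **Universal vector couplings.** The corresponding LEP-2 scale exceeds 5 TeV, and eq. (1.2) gives $T\lesssim0.05$ at $2\sigma$. Hence $\mathcal C_9\ge-0.08\,\lambda_\Phi$, and eq. (1.3) would need $\lambda_\Phi\gtrsim11$.

The disagreement with ref. [1] has a simple origin. The $Z$-penguin and box terms were dropped there because they are proportional to $\sin^2\theta_L=w_T$. They contain, however, the same enhanced function $K$ that raises $m_W$. For $m_T=1.5$ TeV and $\sin\theta_L=0.14$, they give $\mathcal C_{10}=-0.49$ and $\mathcal C_9-\mathcal C_{10}=+0.55$.

### 4.2 Benchmarks for the explicit model

We take
$$m_T=2.4\ {\rm TeV},\quad m_M=0.5\ {\rm TeV},\quad v_\ell=0.4\ {\rm TeV},\quad g'=0.5,\quad\tan\delta_R=40 .$$
These values imply $\lambda_\ell=1.77$ and $\sin\delta_L=0.0085$. The loop functions are
$$x_T=892,\quad k(x_t,x_T)=22.17,\quad y(x_T)-y(x_t)=1.748,\quad z(x_T)-z(x_t)=1.382 ,$$
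and eq. (3.11) becomes
$$\Delta M_s/\Delta M_s^{\rm SM}=1+4.74\,\eta+94.4\,\eta^2 .\tag{4.4}$$

Table 2 shows two benchmarks. Point I uses the present $m_W$. Point II shows that the model can also reconcile the CDF mass with the flavour data.

| | I | II | Data or fit |
|---|---|---|---|
| $\theta_s,\ \theta_b$ | $0.038,\ 0.055$ | $0.016,\ 0.118$ | |
| $\theta_d$ | $0.039$ | $0.019$ | |
| $v'$ [TeV], $\lambda_T$ | $2.45,\ 1.59$ | $2.30,\ 1.73$ | |
| $\eta$ | $-0.051$ | $-0.046$ | |
| $K_{sb}-x_t$ | $-1.03$ | $-1.13$ | |
| $K-x_t$ | $0.122$ | $0.668$ | |
| $\mathcal C_{9e},\ \mathcal C_{10e}$ | $-0.15,\ 0.94$ | $-0.14,\ 0.96$ | see section 4.4 |
| $\mathcal C_{9\mu},\ \mathcal C_{10\mu}$ | $-0.87,\ 0.22$ | $-0.88,\ 0.22$ | $-0.87,\ 0.24$ |
| $R_K$ | $1.00$ | $1.00$ | $0.949\pm0.047$ |
| $R_{K^*}$ | $1.05$ | $1.05$ | $1.027\pm0.077$ |
| $10^9\,\mathcal B(B_s\to\mu^+\mu^-)$ | $3.27$ | $3.27$ | $3.34\pm0.27$ |
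| $\Delta M_s/\Delta M_s^{\rm SM}$ | $1.004$ | $0.982$ | $0.975\pm0.034$ [27] |
| $\Delta m_W$ [MeV] | $14$ | $77$ | $5\pm9$ (CDF: $77\pm10$) |
| $10^{11}\,\Delta a_\mu^{Z'}$ | $17$ | $19$ | $38\pm63$ |
| $10^3\,\Delta_{\rm CKM}$ | $1.5$ | $0.35$ | $1.6\pm0.7$ [24] |

*Table 2: Benchmark predictions, with $\Delta_{\rm CKM}=1-|V_{ud}|^2-|V_{us}|^2-|V_{ub}|^2$. The ratios $R_{K^{(*)}}$ are obtained from eq. (4.1).*

For $m_S\ge2$ TeV, the scalars change $\Delta a_\mu$ by less than $10\times10^{-11}$. Exchange of the $Z'$ between two loop-induced vertices adds about $0.6\%$ to $\Delta M_s$.

The flavour data fix most of the parameters. The product $\theta_s\theta_b$ is set by $\mathcal C_9-\mathcal C_{10}$, and $v'$ by $\mathcal C_{10\mu}$. The partner mass is set by $\Delta M_s$. At fixed $\mathcal C_9-\mathcal C_{10}$, the shift of $\Delta M_s$ runs from about $-4\%$ at $m_T=2$ TeV to $+7\%$ at 3 TeV.

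### 4.3 Other constraints and a correlation

**Charm mixing.** To leading order in the mixing,
$$-X_{uc}=(V_{us}\theta_s+V_{ub}\theta_b)(V_{cs}\theta_s+V_{cb}\theta_b)^*+V_{ud}V_{cd}^*\,\theta_d^2 .\tag{4.5}$$
We have chosen $\theta_d$ so that the real part vanishes. This leaves $|X_{uc}|<10^{-5}$, an order of magnitude below the $D$-mixing limit [28]. The Higgs boxes cancel likewise for degenerate partners, and $Z'$ exchange is suppressed by $v^2/v'^2\simeq0.01$ relative to uncancelled $Z$ exchange.

This cancellation is the purpose of $T_2$. It forces $\Delta_{\rm CKM}\simeq\theta_d^2\simeq\theta_s^2$. Singlet quarks are a known explanation of this deficit [28]; here its size is tied to $b\to s\ell^+\ell^-$. At lowest order in the mixing, eqs. (3.2)–(3.6) give $\Delta m_W\simeq4.2\,\theta_b^2$ GeV and $\mathcal C_9-\mathcal C_{10}\simeq20\,\eta$. Eliminating the angles yields
$$\Delta m_W\,\Delta_{\rm CKM}\simeq0.017\ {\rm MeV}\times(\mathcal C_9-\mathcal C_{10})^2 .\tag{4.6}$$
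This approximation holds to about $5\%$ at point I and $25\%$ at point II.

**Kaons and $B_d$ mixing.** No partner couples to both $d$ and $s$, or to both $d$ and $b$. Hence $B_d$ mixing is unchanged. Column orthogonality rescales $V_{ts}^*V_{td}$ by $(1-\eta)/(1-\theta_b^2)\simeq1.06$. This raises $\epsilon_K$ from $(2.16\pm0.18)\times10^{-3}$ [29] to about $2.4\times10^{-3}$, within one standard deviation of the measured $2.23\times10^{-3}$.

**$Z$ pole.** The $Z$–$Z'$ mixing formula of ref. [1] gives
$$|\delta g^Z_{R\mu}|\simeq\frac{9\,\theta^2m_T^2}{32\pi^2v'^2},$$
which is $1\times10^{-4}$ at point I and $4\times10^{-4}$ at point II. The experimental error is $1.3\times10^{-3}$ [30].

At point I, the left-handed $Zuu$ and $Zcc$ couplings each fall by about $8\times10^{-4}$. The hadronic width then drops by $0.13\%$. This is about one standard deviation of $R_\ell$, in the disfavoured direction.

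**LEP-2 and neutrino trident production.** The $Z'$ has no tree-level coupling to electrons or neutrinos, so these bounds do not apply.

### 4.4 Collider phenomenology and tests

The top partners lie above the pair-production limits. For our $\delta_R$, the muon partner decays mainly to $W\nu$, $Z\mu$ and $h\mu$, and it is heavier than the ATLAS singlet limit of 400 GeV [31].

The $Z'$ has a mass near 1.2 TeV. Its couplings to light quarks are suppressed by two mixing angles or by a loop. Its Drell–Yan production is therefore small, provided that the renormalised kinetic mixing is small at this mass. We have assumed this and have not recast the dimuon searches.

The decisive test is the electron mode. Since $\mathcal C_{9e}$ is small, the $P_5'$ anomaly should be largely absent in $B\to K^*e^+e^-$, although the rate is suppressed as for muons. The LHCb angular analysis of this decay [32] is compatible both with the SM and with the muonic fits, and it finds no sign of non-universality. A full fit including these data may therefore prefer the universal point (1.3) to ours. We do not claim an equal overall $\chi^2$.

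## 5 Conclusion

We have obtained the one-loop $b\to s\ell^+\ell^-$ amplitude for any number of singlet top partners and $Z'$ bosons. For partners aligned with the top quark, it obeys eq. (3.7). The loop that raises $m_W$ pushes $\mathcal C_9-\mathcal C_{10}$ in the wrong direction, and the compensating $Z'$ penguin is bounded by $\sqrt T$. The simultaneous explanation proposed in ref. [1] therefore fails, and adding aligned partners does not repair it.

A working model results when the partner also mixes with the second generation and the $Z'$ couples to right-handed muons. It reaches the present best fit for the muonic coefficients and agrees with $R_{K^{(*)}}$, $\Delta M_s$, $m_W$ and $(g-2)_\mu$. It predicts a top partner near 2–3 TeV, the correlation (4.6), and an electron–muon difference in $P_5'$.

The model relies on partial cancellations in $\mathcal C_{10\mu}$, $\Delta M_s$ and $X_{uc}$ that no symmetry enforces. Its benchmarks are leading-order results, and QCD corrections will shift the preferred parameters. These corrections and a fit to the electron data remain to be done.

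## A One-loop penguins

We use the 't Hooft–Feynman gauge at zero external momentum. The $Z'$ attaches only to the internal quark, so there are two diagrams. The charged Goldstone boson couples with strength $g\mu_iV_{id}/\sqrt2$.

We average over the loop momentum $p$ and set $p^2=-\tau m_W^2$. The coefficients of $\bar s\gamma^\mu P_Lb\,Z'_\mu$ are then
$$\begin{aligned}\Gamma_W&=\frac{g^2}{32\pi^2}\int\frac{\tau\,d\tau}{\tau+1}\sum_{ij}V_{is}^*R_i\left(\tau G_{L,ij}+2\mu_iG_{R,ij}\mu_j\right)R_jV_{jb},\\\Gamma_G&=\frac{g^2}{32\pi^2}\int\frac{\tau\,d\tau}{\tau+1}\sum_{ij}V_{is}^*R_i\left(x_iG_{L,ij}x_j+\frac\tau2\mu_iG_{R,ij}\mu_j\right)R_jV_{jb}.\end{aligned}$$
Because $G_LV=0$, the factor $\tau R_i=1-A_i$ can be replaced by $-A_i$ on each side of $G_L$. The sum is therefore $g^2\lambda_{sb}P/(32\pi^2)$, with $P$ given by eq. (3.5). The integral converges because $G_R\mu V=0$. Exchange of the $Z'$ gives the $P^\alpha$ terms in eq. (3.4).

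The $W$, Goldstone and photon couplings have the same form as for sequential quarks. The $Z$ coupling differs from the sequential one by $G_L=-\frac g{2c_W}(1-X)$ and $G_R=0$, which also satisfy eq. (2.2). The sequential $Z$ vertex is
$$\frac{g^3}{8\pi^2c_W}\sum_iV_{is}^*V_{ib}\,C_0(x_i).$$
By eq. (3.5), the difference adds $\frac18\left(\lambda_{sb}K_{sb}-\sum_iV_{is}^*V_{ib}x_i\right)$ to this sum. The function $C_0$ enters both $Y_0$ and $Z_0$ with unit coefficient [33]. Subtracting the SM amplitude gives eq. (3.6).

## B Proof of eq. (3.8)

We restrict all matrices to the top quark and its partners, which cannot increase the norm. Set $D=G_L\mu-\mu G_R$. Equation (2.2) gives $G_L\xi=G_R\mu\xi=0$, and hence $\xi^\dagger D=0$.

**Step 1: $P$ is linear in $D$.** The constraints allow us to make the following replacements in eq. (3.5):
$$A_iA_j\to-\tfrac12(A_i-A_j)^2=-\tfrac12\tau^2(x_i-x_j)^2R_i^2R_j^2,\qquad R_iR_j\to-\tfrac12(x_i-x_j)^2R_i^2R_j^2 .$$
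Hermiticity gives
$$(x_j-x_i)G_{L,ij}=\mu_jD_{ij}-\mu_iD_{ji}^*,\qquad(x_j-x_i)G_{R,ij}=\mu_iD_{ij}-\mu_jD_{ji}^* .$$
After exchanging $i$ and $j$ in the $D^*$ terms, we find
$$P={\rm Re}\sum_{ij}\xi_i^*D_{ij}\xi_j\,\mu_j\,(x_i-x_j)\int d\tau\,(\tau^2+x_i\omega)R_i^2R_j^2 .$$

Now write $(x_i-x_j)R_i^2R_j^2=R_iR_j^2-R_i^2R_j$ and integrate the second term by parts. This yields
$$(x_i-x_j)\int d\tau\,(\tau^2+x_i\omega)R_i^2R_j^2=-1+\int d\tau\,A_i\sigma_j,\qquad\sigma_j=2(x_j+\omega)R_j^2-\omega'R_j .$$
Terms independent of $i$ drop out because $\xi^\dagger D=0$. With $\delta_i=A_i-A_t\ge0$, we obtain
$$P={\rm Re}\sum_{ij}\xi_i^*D_{ij}\xi_j\,\mu_jH_{ij},\qquad H_{ij}=\int d\tau\,\delta_i\sigma_j .\tag{B.1}$$

**Step 2: bounds on $H_{ij}$.** Explicitly,
$$\frac{\sigma_j}{R_j^2}=\frac\tau2+\frac{3\tau(2\tau+1)}{2(\tau+1)^2}+\frac{3x_j}2\,\frac{\tau(\tau+2)}{(\tau+1)^2},$$
which lies between $0$ and $\tau/2+3+3x_j/2$. Therefore $0\le H_{ij}\le a/2+b$, where
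$$a=\int d\tau\,\delta_iR_j,\qquad b=(x_j+3)\int d\tau\,\delta_iR_j^2 .$$
With $r=x_i/x_j$, we need four estimates.

(i) $b\le a$. We have $a-b=\int d\tau\,(\tau-3)\,\delta_iR_j^2$. Write $\delta_iR_j^2=h(\tau)\,\tau/(\tau+3)^4$, with
$$h=(x_i-x_t)(\tau+3)^4R_tR_iR_j^2 .$$
This function is non-negative and non-decreasing because $x_t,x_i,x_j\ge3$. Hence
$$a-b\ge h(3)\int d\tau\,\frac{\tau(\tau-3)}{(\tau+3)^4}=\frac{h(3)}{18}\ge0 .$$

(ii) $b\le\chi(r)$, where
$$\chi(r)=\int_0^1\frac{ru\,du}{1-u+ru}\le1 .$$
Substituting $u=A_j$ gives $b=(1+3/x_j)\,[\chi(r)-\chi(x_t/x_j)]$. For arguments at most 1, the integrand of $\chi$ is convex in $u$. Jensen's inequality then gives
$$\chi(x_t/x_j)\ge\frac{x_t}{x_t+x_j}\ge\frac3{3+x_j}.$$
The subtracted term is thus at least $3/x_j\ge(3/x_j)\chi(r)$, which proves the claim. The substitution $u\to1-u$ also shows that $\chi(r)+\chi(1/r)=1$.

(iii) $a\le\psi(r)=r\ln r/(r-1)$, because $\delta_i\le A_i$. Moreover, $\psi(r)+\psi(1/r)\le|\ln r|+2\le L+2$.

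(iv) $x_ja\le k(x_i,x_j)-x_t$. The left side is $\int d\tau\,\delta_iA_j$, and the right side is $\int d\tau\,(\delta_iA_j+A_t\delta_j)$.

Combining these estimates,
$$x_jH_{ij}^2\le x_ja\left(\frac a4+2b\right)\le\left[k(x_i,x_j)-x_t\right]\left[\frac{\psi(r)}4+2\chi(r)\right].$$

**Step 3: summation.** We apply the Cauchy–Schwarz inequality to eq. (B.1) and symmetrise in $i,j$:
$$|P|^2\le\|D\|^2\sum_{ij}w_iw_jx_jH_{ij}^2\le\|D\|^2\,(K-x_t)\,\frac12\left(\frac{L+2}4+2\right).$$
This is eq. (3.8). ∎

To see that the leading logarithm is attained, take the quark sector of ref. [1] with small $\theta_R$ and large $L$. Then
$$P\simeq\tfrac12g_t\theta_R^2x_tL,\qquad\|D\|^2\simeq g_t^2\theta_R^2x_T,\qquad K-x_t\simeq2\theta_R^2x_t^2L/x_T ,$$
so that $P^2/[\|D\|^2(K-x_t)]\simeq L/8$.

## C Loop functions

In terms of the Inami–Lim functions [33], $y=Y_0-x/8$ and $z=Z_0-x/8$:
$$y(x)=\frac38\left[\frac{x^2\ln x}{(x-1)^2}-\frac x{x-1}\right],$$
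$$z(x)=-\frac x8-\frac{\ln x}9+\frac{18x^4-163x^3+259x^2-108x}{144(x-1)^3}+\frac{32x^4-38x^3-15x^2+18x}{72(x-1)^4}\ln x .$$
Partial fractions give
$$y(x_i)-y(x_t)=\int d\tau\,\delta_i\,\frac{3\tau}{8(\tau+1)^2},$$
$$(y-z)(x_i)-(y-z)(x_t)=\int d\tau\,\delta_i\left[\frac\tau{24(\tau+1)^2}+\frac{42\tau^3+87\tau^2+50\tau+8}{72\,\tau(\tau+1)^4}\right].$$
Both weights are positive, so $y$ and $y-z$ are increasing.

The box function is
$$S_0(x_i,x_j)=\int d\tau\,A_iA_j\,\frac{1+2\tau+\tau^2/4}{(\tau+1)^2}.$$
At the benchmarks, $S_0(x_t,x_t)=2.306$, $S_0(x_t,x_T)=7.768$ and $S_0(x_T,x_T)=231.0$.

## References

[1] X.-Q. Li, Z.-J. Xie, Y.-D. Yang and X.-B. Yuan, arXiv:2307.05290.
[2] X.-Q. Li, Z.-J. Xie, Y.-D. Yang and X.-B. Yuan, arXiv:2205.02205.
[3] J. F. Kamenik, Y. Soreq and J. Zupan, arXiv:1704.06005.
[4] P. J. Fox, I. Low and Y. Zhang, arXiv:1801.03505.
[5] R. Aliberti et al., arXiv:2505.21476; Muon $g-2$ collaboration, arXiv:2606.17323.
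[6] CDF collaboration, Science 376 (2022) 170.
[7] CMS collaboration, arXiv:2412.13872.
[8] U. Haisch and B. A. Stefanek, arXiv:2608.10064.
[9] LHCb collaboration, arXiv:2512.18053.
[10] A. Crivellin and M. Kirk, arXiv:2610.22490.
[11] LHCb collaboration, arXiv:2212.09153.
[12] A. Greljo, J. Salko, A. Smolkovič and P. Stangl, arXiv:2212.10497.
[13] B. Allanach and A. Mullin, arXiv:2306.08669.
[14] J. E. Camargo-Molina, A. Celis and D. A. Faroughy, arXiv:1805.04917.
[15] A. Crivellin, M. Kirk, T. Kitahara and F. Mescia, arXiv:2204.05962.
[16] P. J. Fox, J. Liu, D. Tucker-Smith and N. Weiner, arXiv:1104.4127.
[17] A. Celis, J. Fuentes-Martín, A. Vicente and J. Virto, arXiv:1704.05672.
[18] M. Algueró, B. Capdevila, S. Descotes-Genon, P. Masjuan and J. Matias, arXiv:1809.08447.
[19] L. Lavoura and J. P. Silva, Phys. Rev. D 47 (1993) 2046.
[20] M. E. Peskin and T. Takeuchi, Phys. Rev. D 46 (1992) 381.
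[21] F. J. Botella, G. C. Branco and M. Nebot, arXiv:1207.4440.
[22] R. Barbieri, B. Bellazzini, V. S. Rychkov and A. Varagnolo, arXiv:0706.0432.
[23] R. Dermisek and A. Raval, arXiv:1305.3522.
[24] Particle Data Group, Phys. Rev. D 110 (2024) 030001.
[25] M. Czaja and M. Misiak, arXiv:2407.03810.
[26] LEP collaborations, arXiv:1302.3415.
[27] J. Albrecht, F. Bernlochner, A. Lenz and A. Rusov, arXiv:2402.04224.
[28] B. Belfatto and Z. Berezhiani, arXiv:2103.05549.
[29] J. Brod, M. Gorbahn and E. Stamou, arXiv:1911.06822.
[30] LEP and SLD collaborations, hep-ex/0509008.
[31] ATLAS collaboration, arXiv:2411.07143.
[32] LHCb collaboration, arXiv:2502.10291.
[33] G. Buchalla, A. J. Buras and M. E. Lautenbacher, hep-ph/9512380.
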